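\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\title{A short proof of polynomial deconvolution rates\\ in McKean--Vlasov SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Amorino, Belomestny, Pilipauskait\.e, Podolskij and Zhou obtained a polynomial rate
for estimating the interaction function of a McKean--Vlasov equation from one late
observation of the particle system. We give a short, self-contained proof of their
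theorem, for their estimator and tuning parameters. On every sample, the estimation
error is controlled by a single number, the $L^2$ distance between the empirical and
the invariant distribution function. One coupling and one convexity inequality show
that this distance has the parametric order. The argument also covers a regulariser
computed from the observations, and it gives a better exponent after a change of tuning.
\end{abstract}

\section{Introduction}

Diffusions with mean-field interaction go back to McKean \cite{McK}. The passage from
a large particle system to its nonlinear limit is surveyed in \cite{Szn}, and the
long-time behaviour under convexity conditions is treated in \cite{CMV,Mal}.

Nonparametric inference for these systems is more recent. Much of it uses observed
trajectories, see for instance \cite{DMH,BPZ}. When the particles are seen only once,
at a late time, the drift has to be recovered from the invariant density. This scheme
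is studied in \cite{BPP,ABPPZ} for interactions of convolution type and in \cite{BM}
for density-dependent drifts.

We consider the system
\begin{equation}\label{eq:model}
dX^{i}_t=dB^i_t-V'(X^{i}_t)\,dt-\frac1{2N}\sum_{j=1}^N W'(X^{i}_t-X^{j}_t)\,dt,
\qquad 1\le i\le N.
\end{equation}
The $B^i$ are independent standard Brownian motions, and the $X^i_0$ are i.i.d.\ with
law $\mu_0$ and independent of them. The task is to estimate $W'$ from
$X^1_T,\dots,X^N_T$ as $N,T\to\infty$.

Belomestny, Pilipauskait\.e and Podolskij \cite{BPP} proposed a four-step
deconvolution method for a model of this kind, with logarithmic rates when the
interaction has polynomial tails. Amorino, Belomestny, Pilipauskait\.e, Podolskij and
Zhou \cite[Theorem~7]{ABPPZ} adapted it to \eqref{eq:model} and obtained a polynomial
rate under Gaussian tails. Their argument, the only one we know of, combines
convergence to equilibrium of the nonlinear equation with uniform propagation of chaos
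to get a Wasserstein bound. It transfers this bound to kernel estimators by
Kantorovich--Rubinstein duality and then follows expected errors through the four
steps, with separate tail computations for the real and the complex transform.

Our aim is a simpler proof of this theorem. It rests on the Cram\'er distance
$\|F_{N,T}-F\|_2$ between the empirical and the invariant distribution function, and
it has two parts.
\begin{itemize}
\item We couple the particles directly with independent \emph{stationary} diffusions.
The squared Cram\'er distance is a non-negative, semiconcave function of the particle
positions, so its value at the particles is bounded by twice its value at an i.i.d.\
sample plus a multiple of the coupling cost. This is all the probability that is needed.
\item The fluctuations of the kernel estimators are convolutions with $F_{N,T}-F$.
The rest of the proof is therefore a deterministic $L^2$ estimate, in which one
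application of Young's inequality handles the tails of $W'\star\pi$ for all lines of
integration at once.
\end{itemize}
The time-dependent nonlinear equation and Wasserstein duality do not appear. Nor do we
need the $L^{2p}$ propagation of chaos, the exponential moments or the estimate for
the empirical Laplace transform developed in \cite{ABPPZ}. Only textbook facts are
used without proof.

Several ingredients are borrowed. The estimator is that of \cite{BPP,ABPPZ}, and so
are the bounds on the invariant density and the treatment of the threshold, which we
prove again. Deconvolution along shifted lines comes from \cite{BG}. Synchronous
coupling is classical \cite{Szn,Mal}, as are the energy formula for the Cram\'er
distance \cite{SR} and square-root rates under a source condition \cite{EHN}. The
closest relatives of Lemma~\ref{l:cramer} known to us are the bounds of the
$\dot H^{-1}$ norm by the quadratic Wasserstein distance in \cite{Loe,Pey}. They
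require two bounded densities and so exclude empirical measures.

Section~\ref{s:model} sets out the assumptions and the probabilistic estimate.
Section~\ref{s:main} describes the estimator and states the rate, which is proved in
Section~\ref{s:proofs}. Two elementary lemmas are proved in Section~\ref{s:tech}.

\subsubsection*{Notation}
We write $\|\cdot\|_p$ for the norm of $L^p(\R)$, $\|\cdot\|_{[U]}$ for that of
$L^2([-U,U])$, and $\star$ for convolution. For a function or measure $g$ and complex
$z$, $\F(g)(z)=\int e^{izx}g(dx)$. For $a\in\R$, $\cL_a=\{y+ia:y\in\R\}$. The constant
$c$, which may change from line to line, and the constants implied by $\lesssim$ are
deterministic and independent of $N$ and $T$. Statement numbers in \cite{ABPPZ} refer
to the arXiv version.

\section{Model and assumptions}\label{s:model}

\begin{assumption}\label{a:model}
The law $\mu_0$ has a finite second moment, and the potentials satisfy the following.
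\begin{itemize}
\item $W\in C^2(\R)$ is even, $W'$ and $W''$ are bounded, $W'\in L^1(\R)$, and
$\inf W''=-C_W<0$.
\item $V(x)=\alpha x^2/2+\widetilde V(x)$, with $\alpha>0$ unknown and $\widetilde V$
known and even. For some $J\in\{2,3,\dots,\infty\}$ we have $\widetilde V\in C^J(\R)$,
and $\widetilde V^{(j)}$ is bounded for every integer $2\le j\le J$.
\item With $C_V:=\inf V''$, we have $\lambda:=C_V-C_W>0$.
\end{itemize}
\end{assumption}

\begin{assumption}\label{a:tail}
$\int_\R e^{2C_Vx^2}W'(x)^2\,dx<\infty$.
\end{assumption}

\paragraph{Discussion}
\begin{itemize}
\item[(i)] Assumption~\ref{a:model} is implied by \cite[Assumption~1]{ABPPZ}. The case
$\widetilde V=0$ corresponds to $J=\infty$.
\item[(ii)] The tail condition of \cite{ABPPZ} is
$\int_{|y|>x}W'(y)^2dy=O(e^{-2px^2})$ for some $p>C_V$. It is imposed in their
Corollary~1, which defines the constants of their Theorem~7, and it is used in the
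proof of that theorem. Summing over unit intervals shows that it implies
Assumption~\ref{a:tail}.
\end{itemize}

\subsection{Probabilistic results}

As in \cite{ABPPZ}, the setting includes the invariant density $\pi$ of the mean-field
equation. All we use is that $\pi$ is a probability density with
\begin{equation}\label{eq:pi}
\pi=Z^{-1}\exp(-2V-W\star\pi)
\end{equation}
for a constant $Z$. Put $l:=\pi'/\pi$, $\Psi:=-W'\star\pi$ and
$\widetilde C:=\alpha+\|\widetilde V''\|_\infty\ge C_V$. Differentiating
\eqref{eq:pi} gives
\begin{equation}\label{eq:score}
l(x)=-2\alpha x-2\widetilde V'(x)+\Psi(x).
\end{equation}

\begin{lemma}\label{l:pi}
Let Assumption~\ref{a:model} hold and let $2\le m\le J$ be an integer.
\begin{itemize}
\item[(i)] There are $c_1,c_2>0$ with
$c_1e^{-\widetilde Cx^2}\le\pi(x)\le c_2e^{-C_Vx^2}$.
\item[(ii)] The function $l$ is Lipschitz, and $\pi\in C^m(\R)$ has bounded
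derivatives up to order $m$. Moreover, for $U\ge1$, $|x|\le U$ and $s\in\R$,
\begin{equation}\label{eq:shift}
|\pi^{(m)}(x+s)|\le e^{cU}\pi(x)+c|s|.
\end{equation}
\item[(iii)] Under Assumption~\ref{a:tail}, for all $a\ge0$ and $0<\kappa<C_V/2$,
\[
e^{a|x|+\kappa x^2}\,\Psi\in L^2(\R),\qquad e^{a|x|+\kappa x^2}\,\pi\in L^1(\R).
\]
\end{itemize}
\end{lemma}

Let $F$ be the distribution function of $\pi$. For $x\in\R^N$ define
\[
F_x(t):=\frac1N\sum_{i=1}^N\one_{\{x_i\le t\}},\qquad Q(x):=\|F_x-F\|_2^2 .
\]
The next inequality lets us move from one configuration of particles to another.

\begin{lemma}\label{l:cramer}
Let $\pi$ be any bounded probability density with a finite first moment. Then, for all
$x,y\in\R^N$,
\[
Q(x)\le 2Q(y)+\frac{2\|\pi\|_\infty}{N}\,|x-y|^2 .
\]
\end{lemma}

Write $X_T=(X^1_T,\dots,X^N_T)$. Let $\Pi_{N,T}$ be its empirical measure, let
$F_{N,T}:=F_{X_T}$, and set
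\[
N_T^{-1}:=N^{-1}+e^{-\lambda T},\qquad R:=1+N_T^{1/2}\,\|F_{N,T}-F\|_2 .
\]

\begin{theorem}\label{t:prob}
Under Assumption~\ref{a:model}, $\E\|F_{N,T}-F\|_2^2\lesssim N_T^{-1}$. Equivalently,
$\E R^2\lesssim1$.
\end{theorem}

\section{Statistical framework and main results}\label{s:main}

\subsection{The estimation procedure}

Fix $a\ge0$, $\epsilon\in(0,1)$, an integer $2\le m\le J$ and $\kappa\in(0,C_V/2)$.
Define
\begin{equation}\label{eq:gamma}
c_u:=\frac{m}{2(m+2)}\,\frac1{\widetilde C+\kappa\epsilon^2},\qquad
\gamma:=\kappa\epsilon^2c_u=\frac{m}{2(m+2)}\,
\frac1{1+\widetilde C/(\kappa\epsilon^2)},
\end{equation}
and choose
\begin{gather*}
U:=(c_u\log N_T)^{1/2},\qquad h_0:=N_T^{-\frac1{2(m+1)}},\qquad
h_1:=N_T^{-\frac1{2(m+2)}},\qquad \delta:=\frac{c_1}2e^{-\widetilde CU^2},\\
r:=\exp\Big(\frac{a\epsilon}2(c_u\log N_T)^{1/2}\Big)(\log N_T)^{1/4}N_T^{-\gamma/2}.
\end{gather*}
For $\kappa=C_V/4$ these are exactly the parameters of \cite{ABPPZ}, where $r$ is
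called $\varepsilon_{N,T}$. Throughout, $N_T$ is large enough that $U\ge1$.

Let $K$ be a smooth kernel of order $m$, so that $\int K=1$ and $\int t^jK(t)dt=0$ for
$1\le j<m$. By smooth we mean that $K\in C^2(\R)$ and that $K'$, $K''$ and
$(1+|t|)^mK$ are integrable; any Schwartz kernel qualifies. Put
$K_h:=h^{-1}K(\cdot/h)$. Let $w\ge0$ be supported in $[\epsilon,1]$ with $\int w>0$,
and bounded, as it is in the proof of \cite[Theorem~6]{ABPPZ}. Put
$w_U:=U^{-1}w(\cdot/U)$.

\begin{enumerate}
\item Estimate $\pi$, $\pi'$ and $l$ by
\[
\pi_{N,T}:=K_{h_0}\star\Pi_{N,T},\qquad \pi'_{N,T}:=(K_{h_1})'\star\Pi_{N,T},\qquad
l_{N,T}:=\frac{\pi'_{N,T}}{\pi_{N,T}}\one_{\{\pi_{N,T}>\delta\}} .
\]
\item Let $\alpha_{N,T}$ be the minimiser over $\beta\in\R$ of
$\int\big(l_{N,T}(x)+2\beta x+2\widetilde V'(x)\big)^2w_U(x)\,dx$.
\item In view of \eqref{eq:score}, estimate $\Psi$ by
\[
\Psi_{N,T}(x):=\big(l_{N,T}(x)+2\alpha_{N,T}\,x+2\widetilde V'(x)\big)
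\one_{\{|x|\le\epsilon U\}} .
\]
\item Given a measurable regulariser $\rho_{N,T}$, put $D:=\F(\Pi_{N,T})+\rho_{N,T}$.
We call $\rho_{N,T}$ \emph{admissible} if
\begin{equation}\label{eq:adm}
|D|\ge r\quad\text{and}\quad|D-\F(\pi^*)|\le r\qquad\text{on }\cL_{a}\cup\cL_{-a},
\end{equation}
where $\pi^*$ is either $\pi$ or $\pi_{N,T}\one_{[-U,U]}$. The estimator is the
inverse transform of $-\F(\Psi_{N,T})/D$. Precisely, let $g_\pm$ be the functions with
$e^{\pm ax}g_\pm\in L^2(\R)$ and
\begin{equation}\label{eq:est}
\F(g_\pm)=-\frac{\F(\Psi_{N,T})}{D}\quad\text{on }\cL_{\mp a}.
\end{equation}
They exist by Plancherel's theorem, since $\Psi_{N,T}$ is bounded with compact support
and $|D|\ge r$. Set $W'_{N,T}:=g_+\one_{[0,\infty)}+g_-\one_{(-\infty,0)}$.
\end{enumerate}

\begin{remark}\label{r:rho}
In \cite{ABPPZ} the estimator is a single function satisfying \eqref{eq:est} on both
lines. Whenever such a function exists, it equals $g_+$ and $g_-$, and hence
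$W'_{N,T}$. The regulariser used in the proof of \cite[Theorem~7]{ABPPZ} is
\begin{equation}\label{eq:oracle}
\rho_{N,T}=\F(\pi)-\F(\Pi_{N,T})+r ,
\end{equation}
under the additional hypothesis $\operatorname{Re}\F(\pi)>0$ on the lines. It is
admissible with $\pi^*=\pi$. A choice that is always admissible, and uses only the
observations and the tuning parameters, is
\begin{equation}\label{eq:data}
D=\F(\pi^*)+r\operatorname{sgn}\F(\pi^*),\qquad \pi^*=\pi_{N,T}\one_{[-U,U]},
\end{equation}
where $\operatorname{sgn}z=z/|z|$ and $\operatorname{sgn}0=1$. We allow entire
regularisers but never use analyticity. The condition $|D|\ge r$ alone would not
suffice, since $D\equiv1$ gives $W'_{N,T}=-\Psi_{N,T}$, which estimates $W'\star\pi$.
\end{remark}

\subsection{Main results: convergence rates}

The first three steps are summarised by one bound, valid on every sample.

\begin{proposition}\label{p:pilot}
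Under Assumptions~\ref{a:model} and~\ref{a:tail}, for both choices of $\pi^*$,
\[
\big\|e^{a|x|}(\Psi_{N,T}-\Psi)\big\|_2+\big\|e^{a|x|}(\pi^*-\pi)\big\|_1
\lesssim R\,r^2 .
\]
\end{proposition}

The last step requires \cite[Assumption~2]{ABPPZ}, whose $\bar a$ is our $a$.

\begin{assumption}\label{a:source}
The function $G:=\F(W')/\F(\pi)$ is square integrable on $\cL_a$ and on $\cL_{-a}$.
\end{assumption}

\noindent
The quotient is defined almost everywhere on each line, because $\F(\pi)$ is entire
and not identically zero.

\begin{theorem}\label{t:main}
Let Assumptions~\ref{a:model}--\ref{a:source} hold. For every admissible regulariser
we have $\|W'_{N,T}-W'\|_2\lesssim R\,r$ on every sample. Consequently,
\[
\Big(\E\int_\R|W'_{N,T}(y)-W'(y)|^2dy\Big)^{1/2}
\le c\,\exp\Big(\frac{a\epsilon}2(c_u\log N_T)^{1/2}\Big)
(\log N_T)^{1/4}\,N_T^{-\gamma/2},
\]
with $c_u$ and $\gamma$ given by \eqref{eq:gamma}.
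\end{theorem}

\begin{remark}
Taking $\kappa=C_V/4$ and the regulariser \eqref{eq:oracle} gives
\cite[Theorem~7]{ABPPZ}. With \eqref{eq:data}, the same rate holds without positivity
of $\operatorname{Re}\F(\pi)$ and without $\F(\pi)$ in the denominator. Larger values
of $\kappa$ improve the exponent. For $\widetilde V=0$, the supremum of $\gamma/2$
over the parameters rises from $1/20$ to $1/12$. As in \cite{ABPPZ}, the tuning
depends on constants of the model, and we claim neither adaptivity nor optimality.
\end{remark}

\begin{remark}
The proof also avoids two difficulties in the proof of \cite[Proposition~5]{ABPPZ}.
There, $K_h\star(\Pi_{N,T}-\pi)$ is bounded pointwise by $ch^{-1}$ times the
$1$-Wasserstein distance, although the Lipschitz constant of $K_h$ has order $h^{-2}$.
The Cram\'er distance does give the factor $h^{-1}$, in $L^2$. Secondly, the bias of
$\pi'_{N,T}$ is taken to be $O(h_1^m)$, which calls for $m+1$ derivatives of $\pi$.
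Inequality \eqref{eq:shift} lets us include the case $m=J$.
\end{remark}

\begin{remark}
Some Gaussian decay is forced by the conclusion itself. For $a=0$ and the regulariser
\eqref{eq:oracle} we have $\Psi_{N,T}=-\pi\star W'_{N,T}-rW'_{N,T}$. Since
$\Psi_{N,T}$ vanishes outside $[-\epsilon U,\epsilon U]$,
\[
\|\Psi\one_{\{|x|>\epsilon U\}}\|_2\le(1+r)\|W'_{N,T}-W'\|_2+r\|W'\|_2 .
\]
A risk of order $r$ thus makes the left side $O(U^{1/2}e^{-\kappa\epsilon^2U^2/2})$.
\end{remark}

\section{Proof of the main results}\label{s:proofs}

\subsection{Proof of Theorem \ref{t:prob}}

Let $Y^1_0,\dots,Y^N_0$ be i.i.d.\ with density $\pi$, independent of everything else,
and let
\[
dY^i_t=dB^i_t+\tfrac12l(Y^i_t)\,dt
=dB^i_t-V'(Y^i_t)\,dt-\tfrac12(W'\star\pi)(Y^i_t)\,dt .
\]
As $l=(\log\pi)'$ is Lipschitz, these are independent stationary Langevin diffusions
with marginal density $\pi$.

The drift of \eqref{eq:model} is $-\nabla H$, where
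$H(x):=\sum_iV(x_i)+\frac1{4N}\sum_{i,j}W(x_i-x_j)$. Since
$\sum_{i,j}(v_i-v_j)^2\le2N|v|^2$,
\[
v^\top\nabla^2H(x)\,v\ge C_V|v|^2-\frac{C_W}{4N}\sum_{i,j}(v_i-v_j)^2\ge\lambda|v|^2 .
\]
The Brownian motions cancel in $X-Y$, so that
$\frac d{dt}(X_t-Y_t)=-\nabla H(X_t)+\nabla H(Y_t)-\xi_t$ with
\[
\xi^i_t:=\frac1{2N}\sum_{j=1}^N\big(W'(Y^i_t-Y^j_t)-(W'\star\pi)(Y^i_t)\big).
\]
Given $Y^i_t$, the summand with $j=i$ is constant, and the others are independent and
centred. The summands are therefore orthogonal. Each is bounded by $2\|W'\|_\infty$,
whence $\E|\xi_t|^2\le\|W'\|_\infty^2$. Now
\[
\frac d{dt}|X_t-Y_t|^2\le-2\lambda|X_t-Y_t|^2+2|X_t-Y_t|\,|\xi_t|
\le-\lambda|X_t-Y_t|^2+\lambda^{-1}|\xi_t|^2 .
\]
Integrating this inequality and taking expectations, we get
\[
\frac1N\E|X_T-Y_T|^2\le e^{-\lambda T}\,\E|X^1_0-Y^1_0|^2
+\frac{\|W'\|_\infty^2}{\lambda^2N}\lesssim N_T^{-1}.
\]
The $Y^i_T$ are i.i.d.\ with distribution function $F$, so
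$\E Q(Y_T)=N^{-1}\int F(1-F)\lesssim N^{-1}$. Lemma~\ref{l:cramer} with $x=X_T$ and
$y=Y_T$ completes the proof. \qed

\subsection{Proof of Proposition \ref{p:pilot}}

The parameters satisfy
\begin{equation}\label{eq:par1}
N_T^{-1/2}=h_0^{m+1}=h_1^{m+2},\qquad
\frac{c_1}{2}\,\frac{h_1^m}{\delta}=e^{-\kappa\epsilon^2U^2}=N_T^{-\gamma},\qquad
r^2=c_u^{-1/2}\,Ue^{a\epsilon U}N_T^{-\gamma}.
\end{equation}
Since $\widetilde C>2\kappa$, we have $\gamma<\frac m{6(m+2)}<\frac{m-1}{2(m+2)}$. For
each fixed $b$ we have $e^{bU}=N_T^{o(1)}$, and therefore
\begin{equation}\label{eq:par2}
e^{bU}h_1^{m-1}\lesssim N_T^{-\gamma},\qquad e^{bU}h_0^m\lesssim h_1^m .
\end{equation}
Lemma~\ref{l:pi}(iii) and \eqref{eq:par1} give the only tail bound that we need:
\begin{equation}\label{eq:tails}
\big\|e^{a|x|}\Psi\one_{\{|x|>\epsilon U\}}\big\|_2
+\big\|e^{a|x|}\pi\one_{\{|x|>U\}}\big\|_1\lesssim N_T^{-\gamma}.
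\end{equation}

\paragraph{The kernel estimators.}
Integration by parts gives
\[
\pi_{N,T}-K_{h_0}\star\pi=(K_{h_0})'\star(F_{N,T}-F),\qquad
\pi'_{N,T}-K_{h_1}\star\pi'=(K_{h_1})''\star(F_{N,T}-F).
\]
We have $\|(K_h)^{(j)}\|_1=h^{-j}\|K^{(j)}\|_1$ and $\|F_{N,T}-F\|_2\le RN_T^{-1/2}$.
Taylor's formula shows that $\|K_{h_0}\star\pi-\pi\|_\infty\lesssim h_0^m$. By Young's
inequality and \eqref{eq:par1},
\begin{equation}\label{eq:kernel}
\|\pi_{N,T}-\pi\|_{[U]}\lesssim R\,U^{1/2}h_0^m,\qquad
\|\pi'_{N,T}-K_{h_1}\star\pi'\|_2\lesssim R\,h_1^m .
\end{equation}
For $\pi^*=\pi_{N,T}\one_{[-U,U]}$, the Cauchy--Schwarz inequality and
\eqref{eq:par2}--\eqref{eq:kernel} yield
\[
\|e^{a|x|}(\pi^*-\pi)\|_1\lesssim R\,Ue^{aU}h_0^m+N_T^{-\gamma}
\lesssim RN_T^{-\gamma}\lesssim R\,r^2 .
\]
For $\pi^*=\pi$ this bound is trivial.

\paragraph{The logarithmic derivative.}
We work on $[-U,U]$, where $\pi\ge2\delta$. Let $\bar l:=(K_{h_1}\star\pi')/\pi$.
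Expand $\pi'(x-h_1t)$ around $x$ to degree $m-2$ and bound the remainder by
\eqref{eq:shift}. The moments of $K$ remove the non-constant terms of the polynomial,
so
\[
|\bar l(x)-l(x)|\le\frac1{\pi(x)}\int|K(t)|\,|h_1t|^{m-1}
\big(e^{cU}\pi(x)+c\,h_1|t|\big)dt
\lesssim e^{cU}h_1^{m-1}+\frac{h_1^m}\delta\lesssim N_T^{-\gamma}.
\]
In particular $|\bar l|\lesssim U$. Next,
\[
|l_{N,T}-\bar l|\le\delta^{-1}\big(|\pi'_{N,T}-K_{h_1}\star\pi'|
+|\bar l|\,|\pi_{N,T}-\pi|\big).
\]
Where $\pi_{N,T}>\delta$, this follows from
$\pi_{N,T}(l_{N,T}-\bar l)=\pi'_{N,T}-\bar l\pi-\bar l(\pi_{N,T}-\pi)$. Elsewhere it
holds because $l_{N,T}=0$ and $|\pi_{N,T}-\pi|\ge\delta$. Using \eqref{eq:kernel},
\eqref{eq:par2} and \eqref{eq:par1}, we conclude that
\begin{equation}\label{eq:l}
\|l_{N,T}-l\|_{[U]}\lesssim R\,\delta^{-1}\big(h_1^m+U^{3/2}h_0^m\big)
+U^{1/2}N_T^{-\gamma}\lesssim R\,U^{1/2}N_T^{-\gamma}.
\end{equation}

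\paragraph{The linear term.}
Let $u:=l_{N,T}-l+\Psi$ and $v(x):=2(\alpha-\alpha_{N,T})x$. By \eqref{eq:score}, the
contrast of Step~2 is $\int(u+2(\beta-\alpha)x)^2w_U\,dx$. Thus $v$ is the orthogonal
projection of $u$ onto the multiples of $x$ in $L^2(w_U)$. Since $v$ is linear,
$\|v\|_{[U]}$ is a fixed multiple of $U^{1/2}\|v\|_{L^2(w_U)}$. Also
$Uw_U\lesssim\one_{[\epsilon U,U]}$. Hence, by \eqref{eq:l} and \eqref{eq:tails},
\[
\|v\|_{[U]}\lesssim U^{1/2}\|u\|_{L^2(w_U)}
\lesssim\|l_{N,T}-l\|_{[U]}+\|\Psi\one_{\{|x|>\epsilon U\}}\|_2
\lesssim R\,U^{1/2}N_T^{-\gamma}.
\]
The difference $\Psi_{N,T}-\Psi$ equals $l_{N,T}-l-v$ for $|x|\le\epsilon U$ and
$-\Psi$ otherwise. One more use of \eqref{eq:l} and \eqref{eq:tails} gives
\[
\|e^{a|x|}(\Psi_{N,T}-\Psi)\|_2\lesssim R\,e^{a\epsilon U}U^{1/2}N_T^{-\gamma}
\lesssim R\,r^2 ,
\]
which finishes the proof. \qed

\subsection{Proof of Theorem \ref{t:main}}

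Put $\varphi:=\F(\pi)$ and $\eta:=\|e^{a|x|}(\pi^*-\pi)\|_1$. On $\cL_{\pm a}$ we have
$|\varphi|\le\|e^{a|x|}\pi\|_1\lesssim1$, and \eqref{eq:adm} gives
$|\varphi-D|\le\eta+r$ and $|\varphi/D|\le2+\eta/r$. As $\eta\lesssim Rr^2$ by
Proposition~\ref{p:pilot}, and $r\lesssim1$,
\[
\Big|\frac{\varphi(\varphi-D)}D\Big|
\le\eta\,\frac{|\varphi|}{r}+r\Big(2+\frac\eta r\Big)\lesssim R\,r .
\]
Since $\F(W')=G\varphi$ and $\F(\Psi)=-G\varphi^2$, formula \eqref{eq:est} can be
written as
\[
\F(g_\pm-W')=\frac{\F(\Psi-\Psi_{N,T})}D+G\,\frac{\varphi(\varphi-D)}D
\qquad\text{on }\cL_{\mp a}.
\]
The transform of a function $g$ on $\cL_{\mp a}$ is the ordinary Fourier transform of
$e^{\pm ax}g$. Plancherel's theorem, Proposition~\ref{p:pilot} and
Assumption~\ref{a:source} therefore give
\[
\|e^{\pm ax}(g_\pm-W')\|_2\lesssim r^{-1}\|e^{a|x|}(\Psi_{N,T}-\Psi)\|_2
+R\,r\,\|G\|_{L^2(\cL_{\mp a})}\lesssim R\,r .
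\]
On the half-line where $g_\pm$ is used we have $e^{\pm ax}\ge1$. Hence
$\|W'_{N,T}-W'\|_2\lesssim R\,r$, and the risk bound follows from
Theorem~\ref{t:prob}. \qed

\section{Proofs of technical results}\label{s:tech}

\subsection{Proof of Lemma \ref{l:pi}}

(i) Since $W'\in L^1(\R)$, the functions $W$ and $W\star\pi$ are bounded. Since $V$ is
even and $C_V\le V''\le\widetilde C$, we have
$C_Vx^2\le2V(x)-2V(0)\le\widetilde Cx^2$. Insert these bounds in \eqref{eq:pi}.

(ii) By \eqref{eq:score}, $|l(x)|\lesssim1+|x|$. We show by induction on $n\le m$ that
$\pi\in C^n(\R)$ and $|\pi^{(n)}(x)|\lesssim(1+|x|)^n\pi(x)$. The case $n=0$ is clear.
If the claim holds up to some $n<m$, then $\pi,\dots,\pi^{(n)}$ are bounded by (i).
Hence $l^{(k)}=-2V^{(k+1)}-W'\star\pi^{(k)}$ is continuous and bounded for
$1\le k\le n$, and Leibniz' rule applied to $\pi'=l\pi$ gives the claim for $n+1$. In
particular, $l'$ and $\pi,\dots,\pi^{(m)}$ are bounded.

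For $|s|>1$, \eqref{eq:shift} follows from the boundedness of $\pi^{(m)}$. For
$|s|\le1$ and $|x|\le U$, the bound on $l=(\log\pi)'$ gives
$\pi(x+s)\le e^{cU}\pi(x)$. The remaining factor $c(2+U)^m$ is absorbed by increasing
the constant in the exponent.

(iii) Choose $q\in(2\kappa,C_V)$. From $x^2/2\le(x-y)^2+y^2$ and Young's inequality,
\[
\|e^{qx^2/2}\Psi\|_2\le\big\|(e^{qx^2}|W'|)\star(e^{qx^2}\pi)\big\|_2
\le\|e^{qx^2}W'\|_2\,\|e^{qx^2}\pi\|_1<\infty .
\]
Both assertions follow, because $a|x|+\kappa x^2\le c+qx^2/2$. \qed

\subsection{Proof of Lemma \ref{l:cramer}}

Let $A$ and $B$ be independent and integrable, with distribution functions $F_1$ and
$F_2$. The identity $|u-v|=\int(\one_{\{u\le t\}}-\one_{\{v\le t\}})^2dt$ gives
$\E|A-B|=\int(F_1+F_2-2F_1F_2)$. Apply this to the pairs $(F_x,F)$, $(F_x,F_x)$ and
$(F,F)$. With $\phi(u):=\int|u-v|\pi(v)\,dv$, we obtain the energy formula
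\[
Q(x)=\frac1N\sum_{i}\phi(x_i)-\frac1{2N^2}\sum_{i,j}|x_i-x_j|
-\frac12\int\phi(v)\pi(v)\,dv .
\]
The derivative $\phi'=2F-1$ is Lipschitz with constant $2\|\pi\|_\infty$, and the
second term, with its sign, is concave in $x$. Hence, for every $d\in\R^N$,
\[
Q(y+d)+Q(y-d)-2Q(y)\le\frac{2\|\pi\|_\infty}N\,|d|^2 .
\]
Take $d=x-y$ and use $Q(y-d)\ge0$. \qed

\end{document}
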